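# A short construction of the higher rank Makanin-Razborov diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sela proved that the automorphisms of a colorable hierarchically hyperbolic group, under weak acylindricity assumptions, factor through a finite higher rank Makanin-Razborov diagram. We show that these assumptions make the group virtually a product of relatively hyperbolic groups, whose peripheral subgroups are virtually products of hyperbolic groups. The diagram can then be read from rank one JSJ decompositions, and its resolutions have at most two levels.

&nbsp;

Up to finite index, the automorphisms of a one-ended hyperbolic group are the modular automorphisms of its JSJ decomposition ([Pa], [Se2], [Le]). Guirardel and Levitt extended this description to relatively hyperbolic groups [Gu-Le1]. As a first step towards such a theory for hierarchically hyperbolic groups (HHGs), Sela constructed a higher rank Makanin-Razborov diagram ([Se1], theorems 3.3 and 3.4).

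His construction treats automorphisms as arbitrary homomorphisms, following [Ja-Se] and [Gr-Hu]. It shortens sequences of actions, proves that chains of refinements and of limit quotients terminate, approximates the resulting resolutions by finitely presented ones, and ends with a compactness argument. These steps are then repeated for limits of domain stabilizers, which need not be finitely generated. Ohana's work on equational Noetherianity [Oh] uses the same methods.

We prove both theorems without these steps. In the first section we show that acylindricity on the maximal domains makes the group a virtual product. In the second section we show that acylindricity on the projection complexes forces orthogonal domains in one factor to have the same stabilizer, so the factors are relatively hyperbolic. In the third section we describe how automorphisms act on the factors. The limit groups turn out to be fixed finitely presented groups, and in the last section we write down the diagram.

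We quote basic facts on hierarchical and relative hyperbolicity and on projection complexes, together with two rank one results from [Gu-Le1]: the canonical JSJ tree, and Paulin's finiteness theorem for its rigid vertices. Actions on real trees enter only through the latter. No result of [Se1] is used. Our argument is specific to automorphisms and uses acylindricity on the domains. It does not reprove the intermediate theorem 3.2 of [Se1] without that assumption, or the variants for homomorphisms in section 4 there.

Several ideas are borrowed. Lemma 1.3 is a coarse form of the classical fact that a lattice with discrete projections is reducible. Lemma 2.2 follows a construction of Petyt and Spriano [Pe-Sp]. That isolated orthogonality leads to relative hyperbolicity is due to Russell [Ru]. Balasubramanya and Fernós [Ba-Fe] used invariant product decompositions, like the one in lemma 3.1, to study automorphisms in Sela's setting. Proposition 3.3 follows [Le] and [Gu-Le1].

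## §1. Weak acylindricity and virtual products

Let $G$ be an HHG that acts properly and cocompactly on an HHS $X$. Using an orbit map we take $X=G$ with a word metric, so balls are finite. We write $V$ both for a domain and for its hyperbolic space. As usual, the projections $\pi_V$ are equivariant and coarsely onto ([Pe-Sp], §2). The distance between two subsets of a domain is the diameter of their union. The bounded set $\rho^U_V\subset V$ is defined when $U\pitchfork V$ or $U\sqsubsetneq V$.

We fix $\kappa$ larger than the diameters of the bounded domains and of the sets $\rho^U_V$, and large enough for the following standard facts ([BHS1], §§1–5; [DHS], lemma 1.5; [Pe-Sp], theorem 3.2).

**(H1)** The maps $\pi_V$ are uniformly coarsely Lipschitz and $\kappa$-coarsely onto. Given $x,y$, only finitely many $V$ have $d_V(x,y)>\kappa$. A bound on $\sup_V d_V(x,y)$ gives a bound on $d(x,y)$.

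**(H2)** If $U\sqsubsetneq W$ and $d_U(x,y)>\kappa$, then geodesics from $\pi_W(x)$ to $\pi_W(y)$ pass within $\kappa$ of $\rho^U_W$. If $U,V\sqsubsetneq W$ are not transverse, then $d_W(\rho^U_W,\rho^V_W)\le\kappa$.

**(H3)** Let $R_V$ be the set of points $z$ with $d_U(z,\rho^V_U)\le\kappa$ whenever $\rho^V_U$ is defined. For all $x,y\in X$ there is a point $[x,y]_V\in R_V$ whose projections are $\kappa$-close to those of $x$ in all $U\sqsubseteq V$, and to those of $y$ in all $U\perp V$. In particular, $R_V$ projects coarsely onto $V$ and onto each $U\perp V$.

**(H4)** There is a $G$-invariant set of pairwise orthogonal unbounded domains $W_1,\dots,W_k$, such that every unbounded domain is nested in one of them.

We often use the following consequence of equivariance.

**(O)** If $\rho^U_V$ is defined, a subgroup that fixes $U$ and $V$ has bounded orbits on $V$.

We assume that $G$ is colorable. Thus it has a characteristic finite index subgroup $H$, each of whose $m$ orbits of domains is pairwise transverse. We call these orbits *colors*, and write $H_V$ for the stabilizer of $V$ in $H$. Note that $H$ fixes every $W_i$.

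The color $j$ has a projection complex $P^j_K$ and a quasi-tree of metric spaces $C^j_K$ ([BBF], [BBFS]). They are built from a sufficiently large projection constant, say $\theta\ge10\kappa$, and a number $K>3\theta$. Both are bounded if the domains of color $j$ are. We need the following facts from [BBFS], §§2–4 and 6.

- There are invariant functions $d_U(V,V')$ within $\theta$ of $d_U(\rho^V_U,\rho^{V'}_U)$. The *standard path* from $V$ to $V'$ in $P^j_K$ visits, in a canonical order, the domains $U$ with $d_U(V,V')>K$. The two neighbors $U^\pm$ of such a domain satisfy $d_U(U^-,U^+)=d_U(V,V')$.
- Standard paths are uniform quasi-geodesics, and their subpaths are standard.
- If $d_{U_a}(U_{a-1},U_{a+1})>K$ for $0<a<n$, then $U_0,\dots,U_n$ lie in this order on the standard path from $U_0$ to $U_n$.
- $C^j_K$ is obtained by joining adjacent domains at their mutual projections. It has coarsely Lipschitz maps to $P^j_K$ and to each of its domains $V$. The latter is the identity on $V$ and is bounded on each other domain.

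**Definition 1.1** ([Se1]). An action on $Y$ is *weakly acylindrical* if there is $c$ with the following property. For every $\epsilon$ there are $R,N$ such that, whenever $d(p,p')>R$, the elements that move both $p$ and $p'$ less than $\epsilon$ are covered by $N$ translates of the set $\{u : d(z,uz)<c \text{ for all } z\}$. If $Y$ is a quasiline, we also require that the group modulo the kernel of the action acts acylindrically.

Throughout the paper we assume one of the following. They are the hypotheses of theorems 3.4 and 3.3 of [Se1], respectively.

**(I)** Every $H_V$ acts weakly acylindrically on $V$. Moreover, for some $r,b$, the stabilizer of any standard path of length $r$ in any $P^j_K$ has a subgroup of index at most $b$ that fixes all the domains of color $j$.

**(II)** $H$ acts weakly acylindrically on every $C^j_K$.

The *coarse kernel* of an action is the largest normal subgroup that moves all points a uniformly bounded distance. It exists for a cobounded action on a hyperbolic space, and then it contains every normal subgroup with bounded orbits. Indeed, such a subgroup has an orbit whose diameter is bounded in terms of the hyperbolicity constant ([Br-Ha], III.Γ.3.3). By normality it moves every point at most a constant that depends only on the action. These subgroups form a directed family, and we take their union.

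If $V$ is unbounded and $H_V$ acts coboundedly on it, we let $N_V$ be the coarse kernel and put $Q_V=H_V/N_V$. This group is infinite and has no non-trivial finite normal subgroup. For $V=W_i$ we write $N_i$ and $Q_i$.

The arguments in sections 1 and 2 rest on two properties.

**(A)** In an unbounded color, the subgroup that fixes both ends of a sufficiently long standard path has a finite index subgroup that fixes all the domains of that color.

**(B)** Let $V$ be unbounded, with $H_V$ cobounded on it. Given $\epsilon$, the elements of $H_V$ that move two sufficiently distant points of $V$ at most $\epsilon$ lie in finitely many cosets of $N_V$.

Assume (I). Then (A) is immediate, and so is (B) for a quasiline. Any other $V$ in (B) has at least three boundary points. The elements at bounded distance from the identity fix these points, so they form a normal subgroup with bounded orbits. Hence they lie in $N_V$, and (B) follows.

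Under (II) the same argument proves (B) for $W_i$, which is the quasi-tree of metric spaces of its color. This suffices for proposition 1.4. Lemma 1.5 supplies the remaining cases.

Put $\delta_V(x,y)=\sup_{U\sqsubseteq V}d_U(x,y)$. This function is finite and $H_V$-invariant, and it satisfies the triangle inequality.

**Lemma 1.2.** *Let $V$ be unbounded, with $H_V$ cobounded on it, and suppose that (B) holds for $V$. Fix $x\in X$. Then $\delta_V(x,gx)$ is bounded on a subset $S\subset H_V$ if and only if $S$ has finite image in $Q_V$.*

*Proof:* For the "if" part it is enough to consider $S=N_V$. Suppose that $N_V$ moves the points of $V$ at most $c$, and choose $y_1,y_2$ with $d_V(y_1,y_2)>2c+20\kappa$. Given $U\sqsubsetneq V$, one of these points, $y$, projects more than $c+5\kappa$ away from $\rho^U_V$. For $g\in N_V$, (H2) gives $d_U(y,gy)\le\kappa$. Hence $d_U(x,gx)\le2\delta_V(x,y)+\kappa$.

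Conversely, by (B) we can choose $y_1,y_2$ so that the elements with $d_V(y_a,gy_a)\le2\kappa$, $a=1,2$, have finite image in $Q_V$. If $\delta_V(x,gx)$ is bounded on $S$, then by (H1) the points $[gy_a,x]_V$, $g\in S$, lie in a finite set. If $g$ and $g'$ give the same two points, then $d_V(gy_a,g'y_a)\le2\kappa$. So $g^{-1}g'$ maps into a fixed finite subset of $Q_V$. $\square$

**Lemma 1.3.** *Let $V_1,\dots,V_l$ be pairwise orthogonal unbounded domains with a common stabilizer $\Gamma$, which has finitely many orbits in $R_{V_1}$. If (B) holds for them, then the image of $\Gamma$ has finite index in $\prod Q_{V_a}$.*

*Proof:* By (H3), $\Gamma$ is cobounded on each $V_a$. Let $g_1,\dots,g_l\in\Gamma$. Repeated use of (H3) gives $z\in R_{V_1}$ with $\delta_{V_a}(z,g_ax)\le l\kappa$ for all $a$. Choose $g\in\Gamma$ with $gx$ uniformly close to $z$. By lemma 1.2, each $g^{-1}g_a$ maps into a fixed finite subset of $Q_{V_a}$. $\square$

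We call a group a *virtual product* of finitely many of its quotients if its map to their product has finite kernel and image of finite index.

**Proposition 1.4.** *$H$ is a virtual product of $Q_1,\dots,Q_k$. The group $N_i$ fixes every unbounded $V\sqsubseteq W_i$, and moves the points of these domains a uniformly bounded distance.*

*Proof:* The image has finite index by lemma 1.3. An orbit of $\bigcap N_i$ has uniformly bounded projections by lemma 1.2 and (H4), so it is finite by (H1).

Since $N_i$ is normal and $H$ has finitely many orbits in $X$, lemma 1.2 bounds $\delta_{W_i}(x,gx)$ uniformly over $x\in X$ and $g\in N_i$. Suppose that $gV\ne V$, so $gV\pitchfork V$. As $x$ ranges over $R_V$, the projection $\pi_V(x)$ is unbounded, while $\pi_V(gx)$ stays near $\rho^{gV}_V$. This contradicts the uniform bound. The same bound gives the last claim. $\square$

**Lemma 1.5.** *Hypothesis (II) implies (A) and (B). It also implies that $N_V/N_i$ is finite whenever $V\sqsubseteq W_i$ and $N_V$ is defined.*

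*Proof:* Let $V\sqsubsetneq W_i$ be unbounded, of color $j$. An element at bounded distance from the identity on $C^j_K$ fixes each domain of this color, as one sees by projecting to that domain. These elements form a normal subgroup, which lies in $N_i$ by (O).

Hence the elements that move two sufficiently distant points of $C^j_K$ at most $\epsilon$ lie in finitely many cosets of $N_i$. For (A), apply this to the points where a long standard path leaves its first domain and enters its last, and use proposition 1.4. For the other claims, apply it to two points of $V$, and note that $N_i\le N_V$. $\square$

## §2. Orthogonal domains and relative hyperbolicity

The previous section reduced $H$ to its factors $Q_i$. We now use (A) to determine the orthogonality inside one factor. We call an unbounded domain *minimal* if no other unbounded domain is nested in it.

**Lemma 2.1.** *If $V$ is minimal, then $H_V$ has finitely many orbits in $R_V$.*

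*Proof:* Given $x\in R_V$, choose $y$ with $2\kappa<d_V(x,y)\le20\kappa$, and put $x'=[y,x]_V$. Then $d_V(x,x')>\kappa$. By minimality all the numbers $d_U(x,x')$ are uniformly bounded, and hence so is $d(x,x')$.

Choose $h\in H$ with $h^{-1}x$ in a fixed finite set. There are finitely many possibilities for $(h^{-1}x,h^{-1}x')$, and so, by (H1), for $(h^{-1}x,h^{-1}V)$. Two points $x$ that give the same pair $(h^{-1}x,h^{-1}V)$ lie in the same $H_V$-orbit. $\square$

In particular, the $H_V$-orbits have unbounded projection to every unbounded $U\perp V$.

**Lemma 2.2.** *Suppose that $\Gamma\le H$ does not fix $U$, and that its orbits have unbounded projection to $U$. Then for every $n$ there are $U_0,\dots,U_n\in\Gamma U$ that lie in this order on the standard path from $U_0$ to $U_n$.*

*Proof:* Take $g\in\Gamma$ with $gU\ne U$, and points $x\in R_U$, $x'\in R_{gU}$. For $\gamma\in\Gamma$, one of $\gamma U,\gamma gU$ differs from $U$, and its projection to $U$ is near $\pi_U(\gamma x)$ or $\pi_U(\gamma x')$. Since $d(\gamma x,\gamma x')$ is constant, the projections to $U$ of the other members of $\Gamma U$ form an unbounded set.

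The same holds at every member of $\Gamma U$. So we can choose the $U_a$ successively, with $d_{U_a}(U_{a-1},U_{a+1})>K$. $\square$

The next lemma is the main point of the paper.

**Lemma 2.3.** *Let $U\perp V$ be unbounded domains nested in the same $W_i$, with $V$ minimal. Then $H_V$ fixes $U$.*

*Proof:* Suppose not. Lemma 2.2, applied to $H_V$ with $n$ large, gives domains $U_0,\dots,U_n$, all orthogonal to $V$. Let $\Gamma$ be the common stabilizer of $V$, $U_1$ and $U_{n-1}$. We first show that $\Gamma$ has unbounded orbits on $V$.

Choose $x\in R_{U_0}$ and $y\in R_{U_n}$. For $z\in X$ put $x_z=[z,x]_V$ and $y_z=[z,y]_V$. By (H1), $d(x_z,y_z)$ is bounded independently of $z$. For $0<a<n$ we have
$$d_{U_a}(x_z,y_z)>K-\theta-4\kappa>\kappa .$$
By lemma 2.1, there are $\gamma_z\in H_V$ for which the pairs $(\gamma_z^{-1}x_z,\gamma_z^{-1}y_z)$ lie in a finite set. By (H1), the triples $(\gamma_z^{-1}x_z,\gamma_z^{-1}U_1,\gamma_z^{-1}U_{n-1})$ then take finitely many values. So the points $x_z$ lie in finitely many $\Gamma$-orbits. They project coarsely onto $V$, which proves the claim.

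By (A), a finite index subgroup of $\Gamma$ fixes every domain $hU$, $h\in H$. Both $U$ and $V$ are properly nested in $W_i$, on which $H$ has unbounded orbits. Hence, by (H2), some $hU$ is transverse to $V$. This contradicts (O). $\square$

We call an unbounded domain $V\sqsubseteq W_i$ *parabolic* if it is orthogonal to another unbounded domain nested in $W_i$.

**Proposition 2.4.** *Parabolic domains are minimal. Those nested in $W_i$ are partitioned into finite sets, called blocks, so that two distinct ones are orthogonal exactly when they lie in one block. The domains of a block $\mathfrak b$ have a common stabilizer $H_{\mathfrak b}$. If $V\in\mathfrak b$, $x\in R_V$ and $g\in H_{\mathfrak b}$, then*
$$d_U(x,gx)\le2\kappa\qquad\text{for all } U\sqsubseteq W_i,\ U\notin\mathfrak b. \tag{1}$$

*Proof:* Let $U\perp V$ be unbounded and nested in $W_i$, and let $V'\sqsubseteq V$ be minimal. If some $U'\sqsubsetneq U$ were unbounded, then $H_{V'}$ would fix $U$ and $U'$ by lemma 2.3. Its orbits on $U$ are unbounded, contradicting (O). So $U$ is minimal, and by symmetry so is $V$. Lemma 2.3 now gives $H_U=H_V$.

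If $U'\ne U$ is another such domain orthogonal to $V$, then $H_V$ fixes $U$ and $U'$ and has unbounded orbits on both. By (O), $U\perp U'$. This gives the partition. The blocks are finite because pairwise orthogonal families are.

Finally, if $U\sqsubseteq W_i$ is unbounded and not in $\mathfrak b$, then $\rho^V_U$ is defined. Since $x,gx\in R_V$, this proves (1). For bounded $U$, (1) is automatic. $\square$

**Theorem 2.5.** *Let $\mathcal P_i$ consist of the groups $\Pi_{\mathfrak b}=H_{\mathfrak b}/N_i$, where $\mathfrak b$ runs over representatives of the $H$-orbits of blocks in $W_i$.*

1. *$\Pi_{\mathfrak b}$ is a proper subgroup of $Q_i$. It is a virtual product of the groups $Q_V$, $V\in\mathfrak b$, which are infinite and hyperbolic.*
2. *$Q_i$ is hyperbolic relative to $\mathcal P_i$. In particular it is finitely presented (f.p.).*
3. *Under (II), $\mathcal P_i$ is empty.*

*Proof:* 1. The subgroup is proper by (O). Its image in $\prod Q_V$ has finite index by lemmas 2.1 and 1.3. The kernel is finite by (1) and lemma 1.2 for $W_i$.

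For large $R$, the Cayley graph of $H_V$ with respect to $\{g:d_V(x,gx)\le R\}$ is quasi-isometric to $V$, by the Švarc–Milnor argument. This generating set contains $N_V$. Since $V$ is minimal, lemma 1.2 shows that its image in $Q_V$ is finite. So $Q_V$ is finitely generated (f.g.) and quasi-isometric to $V$.

2\. Let $Y$ be the Cayley graph of $Q_i$ with respect to a finite generating set and all the members of $\mathcal P_i$. By [DGO], proposition 4.28, it suffices to check two conditions:

- (a) $Y$ is hyperbolic.
- (b) For each $\mathfrak b$ and $\ell$, only finitely many elements of $\Pi_{\mathfrak b}$ are joined to $1$ by a path of length $\ell$ that avoids the edges of the complete graph on $\Pi_{\mathfrak b}$.

For (b), lift such a path to $H$, and let $V\in\mathfrak b$. A step by a generator changes $\pi_V$ a bounded amount. By (1), so does a step from $h$ to $hg$ with $g\in H_{\mathfrak b'}$, unless $h^{-1}V\in\mathfrak b'$. In that case $\mathfrak b'=\mathfrak b$ and $h\in H_{\mathfrak b}$, so the edge is excluded. Hence the endpoint $p$ has $d_V(1,p)$ bounded in terms of $\ell$, for all $V\in\mathfrak b$. By (1) the same is true of $\delta_{W_i}(1,p)$, and lemma 1.2 gives (b).

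For (a), let $\mathfrak U$ be the set of domains that are nested in a parabolic domain or in some $W_l$, $l\ne i$. Let $\hat X$ be obtained from $X$ by coning off the slices $\{[y,z]_U:y\in X\}$, for $U\in\mathfrak U$ and $z\in X$. Since $\mathfrak U$ is closed under nesting, $\hat X$ is an HHS whose domains are those outside $\mathfrak U$, with the same projections ([BHS2], proposition 2.4). No two of its unbounded domains are orthogonal, and its bounded domains are uniformly bounded. Such an HHS is hyperbolic ([BHS3], corollary 2.16).

It remains to see that the natural coarse map $\hat X\to Y$ is a quasi-isometry. If $U\sqsubseteq W_l$, $l\neq i$, a slice of $U$ has uniformly bounded $\delta_{W_i}$-diameter, so its image is uniformly bounded by lemma 1.2. If $U\sqsubseteq W_i$ is parabolic, its slices are uniformly close to a coset of some $H_{\mathfrak b}$, by lemma 2.1. The other slices are uniformly bounded in $X$, by minimality and (H1). So the map is coarsely Lipschitz.

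Conversely, if $g$ lies in $N_i$ or in one of the $H_{\mathfrak b}$, then $d_U(h,hg)$ is uniformly bounded for $U\notin\mathfrak U$, by lemma 1.2 and (1). By (H1) for $\hat X$, the points $h$ and $hg$ are uniformly close in $\hat X$. This proves (a).

3\. A block has at least two domains, so part 1 shows that $N_V/N_i$ is infinite for parabolic $V$. Under (II) this contradicts lemma 1.5. $\square$

The theorem shows how restrictive (I) and (II) are. For example, they fail for the mapping class group of a closed surface of genus at least two, which is neither a virtual product of two infinite groups nor relatively hyperbolic [BDM].

**Lemma 2.6.** *Let the block $\mathfrak b$ and the color $j$ be nested in $W_i$. Then $H_{\mathfrak b}$ has bounded orbits on $P^j_K$. It also has bounded orbits on $C^j_K$, unless $\mathfrak b$ contains a domain of color $j$.*

*Proof:* If $\mathfrak b$ contains such a domain, then $H_{\mathfrak b}$ fixes a vertex of $P^j_K$. Otherwise take $V$ of color $j$, a point $y\in R_V$, and $x$ as in (1). For $g\in H_{\mathfrak b}$ and $U$ of color $j$,
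$$d_U(y,gy)\le d_U(y,x)+2\kappa+d_U(gx,gy).$$
The right side is uniformly bounded, and it exceeds $4\kappa$ for boundedly many $U$. So the standard path from $V$ to $gV$ has bounded length. The corresponding path in $C^j_K$, from $\pi_V(y)$ to $g\pi_V(y)$, travels a bounded distance in each domain. $\square$

## §3. Automorphisms of the factors

We have obtained two kinds of virtual products: the group $H$, and the peripheral subgroups $\Pi_{\mathfrak b}$. In this section we describe their automorphisms one factor at a time. Finite index subgroups of automorphism groups are taken to contain the inner automorphisms, unless stated otherwise.

A subgroup of a relatively hyperbolic group is *elementary* if it is virtually cyclic or parabolic. An infinite elementary subgroup lies in a unique maximal one, which contains its normalizer. So an infinite normal subgroup of a non-elementary subgroup is non-elementary. It therefore contains two independent loxodromic elements, and these have finite common centralizer. Consequently:

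**(N)** A non-elementary subgroup has no two infinite normal subgroups with finite commutator.

**Lemma 3.1.** *Let $\Gamma$ be $H$ or some $\Pi_{\mathfrak b}$, with factor maps $q_a:\Gamma\to Q_a$. Then $\mathrm{Aut}(\Gamma)$ permutes the kernels of those $q_a$ for which $Q_a$ is non-elementary. Also, $\mathrm{Aut}(Q_i)$ permutes the conjugacy classes of the members of $\mathcal P_i$.*

*Proof:* Let $K_a=\ker q_a$ and $M_a=\bigcap_{b\ne a}K_b$. The groups $M_a$ generate a finite index subgroup, and $[M_a,K_a]$ is finite.

Let $Q_a$ be non-elementary and $\varphi\in\mathrm{Aut}(\Gamma)$. Some $q_a\varphi(M_b)$ is infinite. By (N) the normal subgroup $q_a\varphi(K_b)$ is finite, hence trivial. So $\varphi(K_b)\le K_a$, and $Q_b$ is non-elementary since it maps onto $Q_a$. The same argument for $\varphi^{-1}$ gives $c$ with $K_c\le\varphi(K_b)\le K_a$. As $q_a(M_a)$ is infinite, $c=a$. Hence $\varphi(K_b)=K_a$.

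A member of $\mathcal P_i$ has two infinite normal subgroups with finite intersection. By (N), its image under an automorphism of $Q_i$ is parabolic. Applying the inverse automorphism shows that the image is maximal parabolic. $\square$

**Definition 3.2.** Let $\Lambda$ be a finite graph of groups. For a vertex $v$, let $B_v$ be the group of tuples $(\alpha,(h_e))$, where $\alpha\in\mathrm{Aut}(\Lambda_v)$, $e$ runs over the oriented edges that start at $v$, $h_e\in\Lambda_v$, and $\alpha$ agrees on $\Lambda_e$ with conjugation by $h_e$. If $v$ is QH (a finite-by-orbifold vertex), we also require that $\alpha$ is a conjugation on each boundary subgroup.

A tuple acts on words in $\pi_1(\Lambda)$ by applying $\alpha$ to the letters from $\Lambda_v$ and by $e\mapsto h_ee$, $e^{-1}\mapsto e^{-1}h_e^{-1}$. These are the usual natural extensions and Dehn twists. The actions of distinct $B_v$ commute.

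A *virtually abelian decomposition* $\Delta$ has f.g. virtually abelian edge groups, and its vertices are labeled QH, virtually abelian or rigid. Its modular group $\mathrm{Mod}(\Delta)$ is generated by:

1. the inner automorphisms;
2. the groups $B_v$ of the QH and the virtually abelian vertices;
3. the automorphisms of the splitting over finite groups, that is, those that restrict to a conjugation on each vertex group after all the edges with infinite groups are collapsed.

Modular automorphisms restrict to conjugations on rigid vertex groups.

We now state the rank one results. Let $Q$ be non-elementary and hyperbolic relative to a finite family $\mathcal P$ of infinite f.g. subgroups, and let $\mathcal E$ be a finite family of f.g. subgroups. Let $\mathrm{Aut}(Q;\mathcal P,\mathcal E)$ consist of the automorphisms that preserve each member of $\mathcal P$ up to conjugacy, and restrict to a conjugation on each member of $\mathcal E$. If $Q$ is one-ended relative to $\mathcal P\cup\mathcal E$, the following hold.

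**(J1)** ([Gu-Le1], §3; [Gu-Le2], §§5 and 9.) $Q$ has a bipartite JSJ tree relative to $\mathcal P\cup\mathcal E$, invariant under $\mathrm{Aut}(Q;\mathcal P,\mathcal E)$, with infinite f.g. edge groups. The vertices on one side carry distinct maximal elementary subgroups. Those on the other side are rigid, or QH with finite fiber. The boundary subgroups of a QH group are its maximal virtually cyclic subgroups that have infinite intersection with an edge group or with a conjugate of a member of $\mathcal P\cup\mathcal E$.

**(J2)** ([Gu-Le1], lemma 3.8, theorem 3.9 and §4.) The elements of $\mathrm{Aut}(Q;\mathcal P,\mathcal E)$ that act trivially on the quotient graph induce finitely many outer automorphisms of each rigid vertex group.

**Proposition 3.3.** *Let $(Q,\mathcal P)$ be one of the pairs $(Q_i,\mathcal P_i)$ or $(Q_V,\emptyset)$ of theorem 2.5, with $Q$ non-elementary. Let $\mathcal E$ be a finite family of f.g. subgroups.*

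*Then $Q$ has a finite graph of groups decomposition $\Lambda$, relative to $\mathcal P\cup\mathcal E$ and with f.g. edge groups. Some of its vertices, called parabolic, carry conjugates of distinct members of $\mathcal P$. It collapses to a virtually abelian decomposition $\Delta$, in which these groups lie in rigid vertex groups. Every $\psi$ in a finite index subgroup of $\mathrm{Aut}(Q;\mathcal P,\mathcal E)$ has the form*
$$\psi=\beta\circ\nu,\qquad \beta\in\prod_{w\text{ parabolic}}B_w,\qquad \nu\in\mathrm{Mod}(\Delta).$$

*Proof:* Let $\Lambda_0$ be a Stallings–Dunwoody decomposition relative to $\mathcal P\cup\mathcal E$. Its infinite vertex groups $Q'$ are self-normalizing and canonical up to conjugacy. Each is hyperbolic relative to the peripheral subgroups it contains, and is relatively one-ended ([Gu-Le1], §2 and proposition 3.4).

Refine the non-elementary $Q'$ by their JSJ decompositions to get $\Lambda$. To get $\Delta$, collapse the edges whose groups are not virtually cyclic. These edges join rigid vertices to parabolic ones. The QH and the infinite virtually cyclic vertices keep their type, and we label all the others rigid.

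After passing to finite index, $\psi$ preserves each $Q'$ up to conjugacy and acts trivially on its JSJ graph, which is a single vertex if $Q'$ is elementary. Up to an inner automorphism, the restriction to $Q'$ is then given by an automorphism of this graph of groups [Ba-Ji]. That is, there are $\alpha_v\in\mathrm{Aut}(\Lambda_v)$, $\alpha_e\in\mathrm{Aut}(\Lambda_e)$ and $h_e\in\Lambda_{o(e)}$, with
$$\alpha_{o(e)}|_{\Lambda_e}=\mathrm{ad}(h_e)\circ\alpha_e,\qquad e\mapsto h_e\,e\,h_{\bar e}^{-1}.$$
Multiplying both $h_e$ and $h_{\bar e}$ on the right by an element of $\Lambda_e$ changes $\alpha_e$ by an inner automorphism, and does not change $\psi$.

The outer classes of the $\alpha_v$ and $\alpha_e$ depend homomorphically on $\psi$. Virtually cyclic groups have finite outer automorphism groups. The group $Q$ and its QH and elementary vertex groups have finitely many conjugacy classes of finite subgroups (theorem 2.5 and [Gu-Le1], §3). So by (J1) and (J2), on a further finite index subgroup we can arrange that:

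- $\alpha_v=\mathrm{id}$ for rigid $v$, and $\alpha_e=\mathrm{id}$ for edges adjacent to QH vertices;
- the remaining $\alpha_v$ are conjugations on all finite subgroups and all boundary subgroups;
- $\psi$ is a conjugation on every finite subgroup of $Q$.

Let $e$ go from a rigid vertex $u$ to an elementary vertex $v$. Since $\alpha_u=\mathrm{id}$, the element $h_e$ normalizes the infinite group $\Lambda_e$. Hence $h_e\in\Lambda_u\cap\Lambda_v=\Lambda_e$, and we can make $h_e=1$ and $\alpha_e=\mathrm{id}$.

The data at each QH or elementary vertex $v$ now form a tuple as in definition 3.2. It extends over the edges of $\Lambda_0$, because $\alpha_v$ is a conjugation on finite subgroups. Let $\beta$ be the product of these tuples at the parabolic vertices, and $\mu$ their product at the other vertices. Then $\phi=(\beta\mu)^{-1}\psi$ is a conjugation on every vertex group of $\Lambda_0$. So $\nu=\mu\phi$ is modular. $\square$

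We call a family of actions of a f.g. group *bounded* if, for some $b$, each of them has a point that a fixed finite generating set moves at most $b$. In a fixed word, $\beta$ only alters or inserts boundedly many letters, all from parabolic vertex groups. Hence:

**(Bd)** If the parabolic vertex groups have bounded orbits on a space, then the actions on that space twisted by the maps $\beta$ form a bounded family.

An elementary factor has no non-trivial finite normal subgroup, so it is $\mathbb Z$ or $D_\infty$. Its kernel need not be invariant, but linear algebra handles this case.

**Lemma 3.4.** *Let $q:\Gamma\to D$ be an epimorphism from a f.g. group onto $\mathbb Z$ or $D_\infty$. Let $\mathcal A\le\mathrm{Aut}(\Gamma)$ contain the inner automorphisms, and act by conjugations on each member of a finite family $\mathcal E$. After replacing $\mathcal A$ by a finite index subgroup,*
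$$L=\Gamma\Big/\bigcap_{\psi\in\mathcal A}\ker(q\psi)$$
*is $\mathbb Z^n$ or $\mathbb Z^n\rtimes\{\pm1\}$, and further passage to finite index does not change it. Let $\eta:L\to D$ be induced by $q$. Let $L_0$ be the smallest direct summand of $\mathbb Z^n$ that contains all the translations in the images of the members of $\mathcal E$. Then:*

1. *Up to inner automorphisms, $\mathcal A$ acts trivially on $L_0$ and on $L/2\mathbb Z^n$. The map $\eta$ is injective on $L_0$.*
2. *Every finite subset of $L\setminus\{1\}$ survives under some $\eta\psi$, $\psi\in\mathcal A$.*
3. *If $\mathcal A$ has finite image in $\mathrm{Out}(L)$, then $\eta$ is an isomorphism.*

*Proof:* Let $\Gamma^+=q^{-1}(\mathbb Z)$. Choose a finite index subgroup $\mathcal A_0$, not required to contain the inner automorphisms, that preserves $\Gamma^+$ and has connected Zariski closure in $GL(H_1(\Gamma^+;\mathbb C))$. Replace $\mathcal A$ by $\mathcal A_0\mathrm{Inn}(\Gamma)$.

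The image of $\Gamma^+$ in $L$ is f.g. and embeds in a power of $\mathbb Z$. Any other element of $L$ is an involution that inverts it. So $L$ has the stated form.

For $g\in\Gamma^+$, the function $\psi\mapsto q\psi(g)$ extends to a regular function on the Zariski closure. This closure is irreducible and is unchanged by passage to finite index. Hence $L$ is unchanged too, and part 2 holds, since reflections always survive. We may now assume that $\mathcal A_0$ acts trivially on the finite group $L/2\mathbb Z^n$.

By connectedness, a vector of $\mathbb Z^n$ with finite orbit is fixed by $\mathcal A_0$. By the definition of $L$, a fixed vector in $\ker\eta$ is trivial. Applied to $L_0$ this gives part 1, and applied to $\mathbb Z^n$ it gives part 3. $\square$

## §4. The higher rank Makanin-Razborov diagram

The previous section factored a finite index group of automorphisms through one decomposition of each factor. It remains to express this in the language of [Se1], which we recall from definitions 2.4, 2.6 and 3.11 and proposition 3.5 there. A *quasimorphism* to $\mathrm{Isom}(Y)$ is a map that is multiplicative up to a uniformly bounded error on $Y$.

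**Definition 4.1.** A *resolution* of $\Gamma$ with $t$ levels is a chain of epimorphisms
$$\Gamma\xrightarrow{\eta_0}M_1\xrightarrow{\eta_1}\cdots\xrightarrow{\eta_{t-1}}M_t,$$
together with a virtually abelian decomposition $\Delta_s$ of $M_s$ for each $s<t$, and a bound $b$. The maps $\eta_1,\dots,\eta_{t-1}$ are proper, except possibly the last. They are also *strict*: injective on rigid vertex groups, on edge groups and on the peripheral subgroups of virtually abelian vertex groups, with QH images that are not virtually abelian.

An action of $\Gamma$ on $Y$ *factors* through the resolution if it agrees, up to uniformly bounded error, with
$$\tau\circ\eta_{t-1}\circ\nu_{t-1}\circ\cdots\circ\eta_1\circ\nu_1\circ\eta_0 .$$
Here $\nu_s\in\mathrm{Mod}(\Delta_s)$, and $\tau$ is a quasimorphism under which fixed generators of $M_t$ move some point at most $b$. In a resolution *relative to* $\mathcal E$, the members of $\mathcal E$ are elliptic in each $\Delta_s$, and each $\nu_s$ restricts to a conjugation on them.

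The *limit group* of a sequence of twisted actions is the quotient by the elements whose images eventually lie in the coarse kernel. Sela's diagram consists of *cover resolutions*, which are f.p. approximations of resolutions by limit groups. Our resolutions will consist of f.p. limit groups, so each is its own cover.

**Definition 4.2.** A *hybrid resolution* for the color $j$ consists of:

1. a resolution of $H$, with terminal group $M$;
2. a bipartite decomposition $\Theta$ of $M$, with f.g. edge groups, whose two kinds of vertices are called *domain vertices* and *bounded vertices*;
3. a resolution of each domain vertex group, relative to the incident edge groups.

An automorphism *factors* through it if the twisted action on $P^j_K$ factors through the first resolution, and the terminal map $\tau$, regarded as a quasimorphism to $\mathrm{Isom}(C^j_K)$, has two properties. First, each bounded vertex group has a point that its generators move at most a fixed bound. Second, each domain vertex group is the stabilizer under $\tau$ of a domain, and its action there factors through its resolution.

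An *$m$-collection* consists of one resolution, or one hybrid resolution, for each color.

We first attach a resolution $Res_i$ of $H$ to each factor $q_i:H\to Q_i$. Let $\mathcal A$ be the image of $\mathrm{Aut}(G)$ in $\mathrm{Aut}(H)$. We replace $\mathcal A$ finitely many times by a finite index subgroup.

Suppose that $Q_i$ is non-elementary. By lemma 3.1 we may assume that $\mathcal A$ preserves $N_i$ and maps to $\mathrm{Aut}(Q_i;\mathcal P_i,\emptyset)$, and that proposition 3.3 applies to its image. We let $Res_i$ be $H\to Q_i\xrightarrow{\mathrm{id}}Q_i$, with the decomposition $\Delta$ of that proposition.

Suppose that $Q_i$ is elementary. We let $Res_i$ be $H\to L\xrightarrow{\eta}Q_i$ from lemma 3.4, with $L$ a single virtually abelian vertex.

In both cases $Res_i$ is strict, and every $\psi\in\mathcal A$ satisfies
$$q_i\circ\psi=\beta\circ\eta_1\circ\nu\circ\eta_0, \tag{2}$$
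where $\nu$ is modular, and $\beta=\mathrm{id}$ if $\mathcal P_i$ is empty.

We discard a level when it is not needed. If $Q_i$ is non-elementary and $\mathrm{Mod}(\Delta)$ is finite modulo inner automorphisms, we shrink $\mathcal A$ so that $\nu$ can be taken inner. If $Q_i$ is elementary and $\mathcal A$ has finite image in $\mathrm{Out}(L)$, then $L=Q_i$. In these two cases $Res_i$ is given the single level $Q_i$.

By proposition 1.4, any section of $q_i$ is a quasimorphism to the isometries of $P^j_K$ and of $C^j_K$, for every unbounded color $j$ nested in $W_i$. We use it to regard $\beta$ as the terminal map.

The groups in $Res_i$ are limit groups. By lemma 3.4(2) and the invariance of $N_i$ in the non-elementary case, it suffices to see that $N_i$ is the coarse kernel of each action for which $Res_i$ is used. For $W_i$ this is the definition. For $C^j_K$ under (II), it was shown in the proof of lemma 1.5.

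The remaining case is $P^j_K$ under (I), for an unbounded color properly nested in $W_i$. This complex is unbounded by lemma 2.2. By (I) and [BBFS], theorem 3.9, $H$ modulo the kernel of this action acts acylindrically. So a finite index subgroup of the coarse kernel fixes all the vertices, and the coarse kernel lies in $N_i$ by (O).

**Lemma 4.3.**

1. *Let $\Gamma$ be a f.g. virtual product, with factor maps $q_a:\Gamma\to Q_a$. Let it act on tuples in $\mathrm{Aut}(\Gamma)\times\Gamma^n$ by $g(\alpha,(h_e))=(\mathrm{ad}(g)\alpha,(gh_e))$. A set of tuples lies in finitely many orbits if, for each $a$, its images $(q_a\alpha,(q_ah_e))$ lie in finitely many $Q_a$-orbits.*
2. *If for each $i$ the maps $q_i\psi$, $\psi\in\mathcal A$, lie in finitely many conjugacy classes, then $\mathrm{Out}(G)$ is finite.*

*Proof:* In part 1, the images in $\prod Q_a$ lie in finitely many orbits of this product. They lie in finitely many $\Gamma$-orbits because the image of $\Gamma$ has finite index. Each has finitely many lifts, because the kernel is finite and $\Gamma$ is f.g.

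In part 2, the case $n=0$ shows that $\mathrm{Aut}(G)$ has finite image in $\mathrm{Out}(H)$. The automorphisms of $G$ that are trivial on $H$ and on $G/H$ form the group $Z^1(G/H,Z(H))$, and the coboundaries are inner. Each $Q_i$ has cyclic center, so $Z(H)$ is f.g. Hence $H^1(G/H,Z(H))$ is finite. $\square$

**Theorem 4.4** ([Se1], theorem 3.3). *Let $G$ be a colorable HHG that satisfies (II). There are finitely many $m$-collections of cover resolutions such that, for every $\varphi\in\mathrm{Aut}(G)$, the actions of $H$ on the spaces $C^j_K$ twisted by $\varphi$ factor through one of them. The resolutions have at most two levels. If $\mathrm{Out}(G)$ is infinite, at least one has two levels.*

*Proof:* Assign $Res_i$ to each unbounded color nested in $W_i$, and the resolution $H\to1$ to each bounded color. By theorem 2.5(3), $\beta=\mathrm{id}$ in (2). So every $\psi\in\mathcal A$ factors through this collection.

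Every automorphism of $G$ restricts to $\psi\circ\varphi_0$, with $\psi\in\mathcal A$ and $\varphi_0$ in a finite set of coset representatives. Precomposing the maps $\eta_0$ with each $\varphi_0$ gives the required finite set of collections.

If every $Res_i$ has one level, then lemma 4.3(2) applies, and $\mathrm{Out}(G)$ is finite. $\square$

A product of hyperbolic spaces is an HHS whose unbounded domains are its factors, so this includes theorem 2.7 of [Se1].

**Theorem 4.5** ([Se1], theorem 3.4). *Let $G$ be a colorable HHG that satisfies (I). There are finitely many $m$-collections of hybrid cover resolutions such that every $\varphi\in\mathrm{Aut}(G)$ factors through one of them. The resolutions that occur in them have at most two levels. If $\mathrm{Out}(G)$ is infinite, at least one has two levels.*

*Proof:* As before, it suffices to construct one collection for $\mathcal A$. A bounded color gets $H\to1$ and a single bounded vertex. Let $V\sqsubseteq W_i$ be unbounded, of color $j$.

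*Case 1: $V=W_i$.* Here $P^j_K$ is a point and $C^j_K=W_i$. The first resolution has the single level $H$, and $\Theta$ is one domain vertex, with the resolution $Res_i$. Its terminal maps are bounded on $W_i$ by lemma 2.6 and (Bd).

In the remaining cases the first resolution is $Res_i$. Its terminal maps $\beta$ are bounded on $P^j_K$, again by lemma 2.6 and (Bd). If $Q_i$ is non-elementary, let $\Lambda$ be its decomposition from proposition 3.3.

*Case 2: $V\ne W_i$, and no parabolic vertex has a block that meets the color $j$.* Then the maps $\beta$ are bounded on $C^j_K$ as well, and $\Theta$ is one bounded vertex.

*Case 3: some parabolic vertex $w$ has a block $\mathfrak b$ that meets the color $j$.* A block is determined by any of its members, so $w$ is unique. We may assume that $V\in\mathfrak b$ and $\Lambda_w=\Pi_{\mathfrak b}=H_V/N_i$.

Form $\Theta$ from $\Lambda$ by subdividing the loops at $w$ and collapsing the edges that are not adjacent to $w$. We take $w$ as the only domain vertex. On any other vertex group of $\Theta$, the map $\beta$ is conjugate to a map defined by the tuples at parabolic vertices other than $w$. By lemma 2.6 and (Bd), these restrictions are bounded on $C^j_K$.

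Take $w$ as the base vertex, and let $(\alpha,(h_e))$ be the tuple of $\beta$ at $w$. Then $\beta$ restricts to $\alpha$ on $\Pi_{\mathfrak b}$, so $\Pi_{\mathfrak b}$ is exactly the stabilizer of $V$ under $\beta$. Since $\nu$ is a conjugation on the self-normalizing group $\Pi_{\mathfrak b}$, the class of $\alpha$ is the image of $\psi$ under the restriction homomorphism $\mathcal A\to\mathrm{Out}(\Pi_{\mathfrak b})$. Each $\alpha$ is a conjugation on the f.g. edge groups at $w$. Let $\mathcal E$ be the family of these edge groups.

We now apply section 3 to the factor $q_V:\Pi_{\mathfrak b}\to Q_V$, relative to $\mathcal E$. If $Q_V$ is non-elementary, we use lemma 3.1 and proposition 3.3 with $\mathcal P=\emptyset$. If it is elementary, we use lemma 3.4. After shrinking $\mathcal A$, we obtain a strict relative resolution by f.p. limit groups,
$$\Pi_{\mathfrak b}\xrightarrow{\eta_0}M_1\xrightarrow{\eta_1}Q_V,\qquad q_V\circ\alpha=\eta_1\circ\nu'\circ\eta_0,$$
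with $\nu'$ modular. Its terminal map is one fixed quasimorphism $Q_V\to\mathrm{Isom}(V)$, so it is bounded.

Again we discard a level that is not needed. If the tuples $(q_V\alpha,(q_Vh_e))$ lie in finitely many $Q_V$-orbits, the actions on $V$ are already bounded, and we use the single level $M_1=Q_V$. This completes the collection.

Suppose now that all its resolutions have one level. By case 1 this holds for every $Res_i$. So $\psi\in\mathcal A$ acts on each non-elementary $Q_i$ as $\beta$, up to an inner automorphism. By case 3 and lemma 4.3(1), the tuples at each parabolic vertex lie in finitely many orbits. Tuples in one orbit define the same outer automorphism of $Q_i$. Hence the maps $q_i\psi$ lie in finitely many conjugacy classes. The same holds for elementary $Q_i$, since then $L=Q_i$. By lemma 4.3(2), $\mathrm{Out}(G)$ is finite. $\square$

We end with two comments on conventions. In case 3 the second level may be due to the elements $h_e$ alone, that is, to Dehn twists along the edges of $\Theta$. For instance, in an amalgam $R*_E(A\times B)$ with $E<A$, a twist by an element of $B$ is a conjugation on both vertex groups. We attribute such twists to the resolution of the domain vertex.

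Also, the generators of type 3 in definition 3.2 serve only to make the whole terminal group bounded, as definition 2.6 of [Se1] requires. The proof of theorem 3.4 there allows a terminal group that splits over finite groups, with bounded vertex groups. For that form these generators can be omitted. In proposition 3.3 one writes $\psi=\phi'\beta\mu$, where $\phi'$ is again a conjugation on each vertex group of $\Lambda_0$, and leaves $\phi'$ in the terminal map.

## References

[Ba-Fe] S. Balasubramanya and T. Fernós, *The semi-simple theory of higher rank acylindricity*, arXiv:2407.04838.

[Ba-Ji] H. Bass and R. Jiang, *Automorphism groups of tree actions and of graphs of groups*, J. Pure Appl. Algebra 112 (1996).

[BBF] M. Bestvina, K. Bromberg and K. Fujiwara, *Constructing group actions on quasi-trees and applications to mapping class groups*, Publ. Math. IHÉS 122 (2015).

[BBFS] M. Bestvina, K. Bromberg, K. Fujiwara and A. Sisto, *Acylindrical actions on projection complexes*, Enseign. Math. 65 (2019).

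[BDM] J. Behrstock, C. Druţu and L. Mosher, *Thick metric spaces, relative hyperbolicity, and quasi-isometric rigidity*, Math. Ann. 344 (2009).

[BHS1] J. Behrstock, M. Hagen and A. Sisto, *Hierarchically hyperbolic spaces II: combination theorems and the distance formula*, Pacific J. Math. 299 (2019).

[BHS2] J. Behrstock, M. Hagen and A. Sisto, *Asymptotic dimension and small-cancellation for hierarchically hyperbolic spaces and groups*, Proc. London Math. Soc. 114 (2017).

[BHS3] J. Behrstock, M. Hagen and A. Sisto, *Quasiflats in hierarchically hyperbolic spaces*, Duke Math. J. 170 (2021).

[Br-Ha] M. Bridson and A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.

[DGO] F. Dahmani, V. Guirardel and D. Osin, *Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces*, Mem. Amer. Math. Soc. 245 (2017).

[DHS] M. Durham, M. Hagen and A. Sisto, *Boundaries and automorphisms of hierarchically hyperbolic spaces*, Geom. Topol. 21 (2017).

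[Gr-Hu] D. Groves and M. Hull, *Homomorphisms to acylindrically hyperbolic groups I: equationally noetherian groups and families*, Trans. Amer. Math. Soc. 372 (2019).

[Gu-Le1] V. Guirardel and G. Levitt, *Splittings and automorphisms of relatively hyperbolic groups*, Groups Geom. Dyn. 9 (2015).

[Gu-Le2] V. Guirardel and G. Levitt, *JSJ decompositions of groups*, Astérisque 395 (2017).

[Ja-Se] E. Jaligot and Z. Sela, *Makanin-Razborov diagrams over free products*, Illinois J. Math. 54 (2010).

[Le] G. Levitt, *Automorphisms of hyperbolic groups and graphs of groups*, Geom. Dedicata 114 (2005).

[Oh] B. Ohana, *On equational Noetherianity of colorable hierarchically hyperbolic groups*, arXiv:2410.00977.

[Pa] F. Paulin, *Outer automorphisms of hyperbolic groups and small actions on $\mathbb R$-trees*, in Arboreal group theory, Springer, 1991.

[Pe-Sp] H. Petyt and D. Spriano, *Unbounded domains in hierarchically hyperbolic groups*, Groups Geom. Dyn. 17 (2023).

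[Ru] J. Russell, *From hierarchical to relative hyperbolicity*, arXiv:1905.12489.

[Se1] Z. Sela, *Automorphisms of groups and a higher rank JSJ decomposition I: RAAGs and a higher rank Makanin-Razborov diagram*, arXiv, 2022.

[Se2] Z. Sela, *Structure and rigidity in (Gromov) hyperbolic groups and discrete groups in rank 1 Lie groups II*, Geom. Funct. Anal. 7 (1997).
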